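\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath,stmaryrd,framed,proof}
\setcopyright{none}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\il}[3]{[#1]~#2~[#3]}
\newcommand{\sil}[3]{\langle #1\rangle~#2~\langle #3\rangle}
\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\code}[1]{\texttt{#1}}
\newcommand{\UT}{\mathtt{UTurn}}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\textbf{Case} #1.\ }

\begin{document}

\title{U-Turn Revisited: Proving Soundness with a Single Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The U-Turn proof system of Ascari, Bruni, Gori and Raad retraces an
Incorrectness Logic (IL) derivation backwards, to find inputs that cause the
errors it reports. Their main result has three parts: U-Turn is sound, its
triples are also valid in IL when one consequence rule is avoided, and an
algorithm can always complete the backward pass. We give a simpler proof of
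all three. The key observation is that the one delicate clause of soundness,
which forbids an empty precondition for a non-empty postcondition, is itself
IL validity, with the program replaced by the universal relation. Soundness and
IL validity thus become two instances of one invariant, proved by one short
induction, and progress follows in three cases. The proof needs neither the
soundness theorems of the two underlying logics nor any auxiliary derivation in
them. It uses only images and preimages of relations.
\end{abstract}

\maketitle

\section{Introduction}

A useful bug report says that an error can really happen and shows how to
trigger it. Incorrectness Logic (IL)~\cite{OHearn20}, whose triples go back to
reverse Hoare logic~\cite{VK11}, provides the first guarantee: each state of
the post is reached from the pre. Sufficient Incorrectness Logic
(SIL)~\cite{SIL} provides the second: each state of the pre has a run that ends
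in the post. Ascari, Bruni, Gori and Raad~\cite{UTurn} connect the two through
U-Turn, a proof system in which a finished IL derivation dictates the steps of
a SIL analysis.

\paragraph*{The Problem.}
The main result about U-Turn consists of its soundness~\cite[Th.~4.2]{UTurn},
the IL validity of the triples proved without the SIL consequence rule
\rn{consSIL}~\cite[Th.~4.7]{UTurn}, and the progress of the backward
algorithm~\cite[Th.~4.5]{UTurn}.\footnote{Numbering and comparisons refer to
the arXiv version of~\cite{UTurn}. We know of no other proof of these results.}
The original proofs are three separate inductions. The first two translate
U-Turn steps into derivations of SIL and IL, and then appeal to the soundness
of those logics.

The delicate part of soundness is that a non-empty post must come with a
non-empty pre. SIL validity does not give this, since it always allows the
empty pre. IL validity would give it, but U-Turn does not preserve IL validity.

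\begin{example}\label{ex:skip}
Start from the IL axiom $\il{0\le x\le 1}{\code{skip}}{0\le x\le 1}$. U-Turn
derives $\sil{x=0}{\code{skip}}{x=0}$, and \rn{consSIL} weakens this to
$\sil{x=0}{\code{skip}}{0\le x\le 1}$. The result is not valid in IL, because
$x=1$ cannot be reached from $x=0$.
\end{example}

The original proof therefore carries non-emptiness through one induction and IL
validity through another.

Relational methods suggest a shorter route. The soundness of IL has been proved
in Kleene algebras with modal operators~\cite{MOH21} and with a top
element~\cite{ZAG22}, where the universal relation serves to express codomains.
SIL triples have a similar encoding~\cite{VK25}. UNTer~\cite{RVO24} exploits
the fact that IL and SIL share their structural rules apart from consequence.
Validity in both logics is the classical Egli--Milner lifting of the program
relation, whose compatibility with inclusion and composition is well
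known~\cite[\S3]{KKV12}. By Example~\ref{ex:skip}, however, this lifting is not
an invariant of U-Turn.

\paragraph*{Contribution.}
We show that it becomes one when its two halves may use different relations.
Let $\top$ relate every pair of states. For sets of states $A$ and $B$,
\[
  (B\neq\emptyset \implies A\neq\emptyset)
  \quad\text{if and only if}\quad B\subseteq\top(A),
\]
whereas IL validity of $\il{A}{r}{B}$ reads $B\subseteq\sem{r}(A)$. So
non-emptiness is IL validity for a program that can do anything. Every rule but
\rn{consSIL} preserves the two inclusions for the same reason, and the side
condition of \rn{consSIL} gives the first one outright. One induction therefore
proves both soundness and IL validity.

We also show that eleven of the fourteen U-Turn rules are instances of two
relational schemas. This removes the translations into IL and SIL, together
with their calculations on substitutions, and it reduces progress to three
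cases. The theorem is due to Ascari et al.; our contribution is the proof.

\paragraph*{Structure of the Paper.}
Section~\ref{sec:background} gives all the definitions,
Section~\ref{sec:schemas} the two schemas, and Section~\ref{sec:main} the
invariant and the theorem. Section~\ref{sec:conclusions} concludes.
Appendix~\ref{sec:proofs} contains the complete proofs, which rely on no cited
result.

\section{Background}\label{sec:background}

The definitions in this section are those of~\cite{UTurn}, in relational
notation. For a relation $L$ and a set $S$, we write $L(S)$ for the image and
$L^{-1}(S)$ for the preimage. Both are monotone in $L$ and in $S$, and both are
empty when $S$ is. The composite $L;L'$ applies $L$ first.

\subsection{Regular Commands}

Commands are generated by
\[
 r,s ::= \code{skip}\mid\code{x := a}\mid\code{b?}\mid\code{x := nondet()}
   \mid r;s\mid r\boxplus s\mid r^{*},
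\]
where \code{a} is an arithmetic expression and \code{b} a Boolean one. A state
is an integer store with a flag, $ok$ or $er$. We write $\Sigma$ for the set of
states and $\top=\Sigma\times\Sigma$. A command $r$ denotes a relation
$\sem{r}\subseteq\top$, which is the identity on $er$ states. On $ok$ states
the atomic commands keep the flag: \code{skip} does nothing, \code{b?} lets
through the states that satisfy \code{b}, and the two assignments set $x$ to
the value of \code{a} and to any integer, respectively. Finally,
\[
 \sem{r;s}=\sem{r};\sem{s},\qquad
 \sem{r\boxplus s}=\sem{r}\cup\sem{s},\qquad
 \sem{r^*}=\textstyle\bigcup_{n\ge0}\sem{r}^n .
\]

\subsection{Assertions and Triples}

As in~\cite{UTurn}, an assertion is identified with the set of states it
denotes. For a set $S$ of $ok$ states, the usual meaning of substitution and of
quantification is
\begin{equation}\label{eq:meaning}
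\begin{aligned}
 S[a/x]&=\sem{\code{x := a}}^{-1}(S),\\
 \exists x.S&=\sem{\code{x := nondet()}}(S)=\sem{\code{x := nondet()}}^{-1}(S).
\end{aligned}
\end{equation}
The IL triple $\il{A}{r}{B}$ is \emph{valid} if $B\subseteq\sem{r}(A)$. The SIL
triple $\sil{A}{r}{B}$ is \emph{valid} if $A\subseteq\sem{r}^{-1}(B)$. We will
not need the proof system of SIL.

\subsection{Incorrectness Logic and U-Turn}

\begin{figure}[t]
\begin{framed}\small
\noindent\textbf{Axioms.} If $d:\il{P}{r}{Q}$ is the IL axiom shown and
$B\subseteq Q$, then $d\vdash\sil{A}{r}{B}$.
\[
\begin{array}{l|ll|l}
 &\text{IL axiom}&\text{flag of }P&A\\ \hline
 \rn{assign}&\il{P}{\code{x := a}}{\sem{\code{x := a}}(P)}&ok&P\cap B[a/x]\\
 \rn{nondet}&\il{P}{\code{x := nondet()}}{\exists x.P}&ok&P\cap\exists x.B\\
 \rn{assume}&\il{P}{\code{b?}}{P\cap b}&ok&B\\
 \rn{skip}&\il{P}{\code{skip}}{P}&ok&B\\
 \rn{er-id}&\il{P}{r}{P}&er&B\\
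 \rn{iter0}&\il{P}{s^*}{P}&\text{unrestricted}&B
\end{array}
\]
\textbf{Rules with premises.} Let $d:\il{P}{r}{Q}$ end with the IL rule shown,
with immediate subtrees $d_i:\il{P_i}{r_i}{Q_i}$ (two for \rn{seq} and
\rn{disj}, one otherwise). The U-Turn rule has the premises
$d_i\vdash\sil{A_i}{r_i}{B_i}$.
\[
\begin{array}{l|l|l}
 &\text{IL conclusion}&\text{U-Turn conclusion}\\ \hline
 \rn{seq}&\il{P_1}{r_1;r_2}{Q_2}\text{ if }Q_1=P_2
   &d\vdash\sil{A_1}{r}{B_2}\text{ if }B_1=A_2\\
 \rn{disj}&\il{P_1\cup P_2}{r}{Q_1\cup Q_2}\text{ if }r_1=r_2=r
   &d\vdash\sil{A_1\cup A_2}{r}{B_1\cup B_2}\\
 \rn{choiceL}&\il{P_1}{r_1\boxplus s}{Q_1}&d\vdash\sil{A_1}{r}{B_1}\\
 \rn{choiceR}&\il{P_1}{s\boxplus r_1}{Q_1}&d\vdash\sil{A_1}{r}{B_1}\\
 \rn{unroll}&\il{P_1}{s^*}{Q_1}\text{ if }r_1=s^*;s&d\vdash\sil{A_1}{r}{B_1}\\
 \rn{consIL}&\il{P}{r_1}{Q}\text{ if }P_1\subseteq P,\ Q\subseteq Q_1
   &d\vdash\sil{A_1}{r}{B_1}\text{ if }B_1\subseteq Q
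\end{array}
\]
\textbf{U-Turn rules for an arbitrary} $d:\il{P}{r}{Q}$.
\[
 \infer[\rn{empty}]{d\vdash\sil{\emptyset}{r}{\emptyset}}{}
 \qquad
 \infer[\rn{consSIL}]{d\vdash\sil{A}{r}{B}}
  {\emptyset\neq A\subseteq A' & d\vdash\sil{A'}{r}{B'}
    & B'\subseteq B\subseteq Q}
\]
\end{framed}
\Description{The rules of IL and of U-Turn.}
\caption{The twelve rules of IL and the fourteen rules of U-Turn,
from~\cite{UTurn}.}\label{fig:rules}
\end{figure}

We write $d:\il{P}{r}{Q}$ when $d$ is an IL proof tree with that conclusion.
U-Turn judgments have the form $d\vdash\sil{A}{r}{B}$.
Figure~\ref{fig:rules} lists both proof systems in full.\footnote{The U-Turn
rule \rn{skip} is printed in~\cite{UTurn} without the $ok$ flag. Our proofs
cover both readings.}

\begin{definition}[Judgment validity {\cite[Def.~4.1]{UTurn}}]\label{def:valid}
For $d:\il{P}{r}{Q}$, the judgment $d\vdash\sil{A}{r}{B}$ is \emph{valid} if
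(1)~the SIL triple $\sil{A}{r}{B}$ is valid, (2)~$A\subseteq P$,
(3)~$B\subseteq Q$, and (4)~$A$ is empty exactly when $B$ is.
\end{definition}

The backward algorithm takes $d:\il{P}{r}{Q}$ and $\emptyset\neq B\subseteq Q$.
If $d$ is an axiom, $\UT(d,B)$ is the set $A$ of Fig.~\ref{fig:rules}.
Otherwise it depends on the last rule of $d$:
\[
\UT(d,B)=
\begin{cases}
 \UT(d_1,\UT(d_2,B))&\text{for \rn{seq}},\\
 \UT(d_1,B\cap Q_1)\cup\UT(d_2,B\cap Q_2)&\text{for \rn{disj}},\\
 \UT(d_1,B)&\text{for the rules with one premise}.
\end{cases}
\]
In the clause for \rn{disj}, a call on an empty set is skipped and contributes
$\emptyset$.

\section{Two schemas for the rules}\label{sec:schemas}

Each axiom moves forward along some executions of the command and then comes
back along the same ones. The rules \rn{disj}, \rn{choiceL}, \rn{choiceR},
\rn{unroll} and \rn{consIL} only collect executions found in their premises, so
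we call them \emph{union rules}. The next lemma records all that we need about
these eleven rules.

\begin{lemma}\label{lem:schemas}
Let $d:\il{P}{r}{Q}$.
\begin{enumerate}
\item If $d$ is an axiom, there is a relation $L\subseteq\sem{r}$ such that
 $Q=L(P)$ and, for every $B\subseteq Q$, the pre given by the U-Turn axiom is
 $A=P\cap L^{-1}(B)$.
\item If $d$ ends with a union rule, then $P_i\subseteq P$ and
 $\sem{r_i}\subseteq\sem{r}$ for each $i$, and $Q\subseteq\bigcup_i Q_i$. On
 premises $d_i\vdash\sil{A_i}{r_i}{B_i}$ with $B_i\subseteq Q_i$, the U-Turn
 rule applies exactly when $\bigcup_i B_i\subseteq Q$, and it concludes
 $d\vdash\sil{\bigcup_i A_i}{r}{\bigcup_i B_i}$.
\end{enumerate}
\end{lemma}

Item~(1) is a variant of the axiom schema of~\cite[Prop.~3.1]{UTurn}, which the
original proofs about U-Turn do not use. Allowing a subrelation of $\sem{r}$
lets it cover \rn{iter0} as well. The two-line witness argument in the axiom
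case of Proposition~\ref{prop:inv} below also comes from that schema.

\section{One invariant for U-Turn}\label{sec:main}

We can now state the result in full.

\begin{theorem}[{\cite[Ths.~4.2, 4.7 and~4.5]{UTurn}}]\label{th:main}
Let $d:\il{P}{r}{Q}$.
\begin{enumerate}
\item[(a)] \emph{Soundness.} If $d\vdash\sil{A}{r}{B}$ is provable, then it is
 valid.
\item[(b)] \emph{IL validity.} If it is provable without \rn{consSIL}, then the
 IL triple $\il{A}{r}{B}$ is valid too.
\item[(c)] \emph{Progress.} If $\emptyset\neq B\subseteq Q$, then $\UT(d,B)$ is
 defined and non-empty, and $d\vdash\sil{\UT(d,B)}{r}{B}$ is provable without
 \rn{consSIL}.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are read off from one pair of inclusions.

\begin{proposition}\label{prop:inv}
Fix a U-Turn proof. If it uses \rn{consSIL}, let $T_s=\top$ for all commands
$s$. Otherwise let $T_s=\sem{s}$ for all $s$. Then each judgment
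$d\vdash\sil{A}{r}{B}$ in the proof, with $d:\il{P}{r}{Q}$, satisfies
\begin{equation}\label{eq:inv}
 A\subseteq P\cap\sem{r}^{-1}(B)
 \qquad\text{and}\qquad
 B\subseteq Q\cap T_r(A). \tag{$\star$}
\end{equation}
\end{proposition}

Intuitively, an axiom keeps in $A$ a predecessor of each state of $B$, and
inclusions of this kind survive unions and compositions. Only \rn{consSIL} can
tell the two choices of $T$ apart. It may leave states of $B$ without a true
predecessor in $A$, but it keeps some state in $A$, and under $\top$ that state
precedes all of $B$. In Example~\ref{ex:skip}, any state with $x=0$ plays this
role.

\subsection{Progress}

The recursive calls of $\UT$ trace out the required U-Turn proof, provided that
each call receives a non-empty subset of the IL post. At a union rule, the sets
$B\cap Q_i$ cover $B$ and the empty ones are handled by \rn{empty}. At
\rn{seq}, the output of the first call is a legal input for the second by
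part~(a).

\subsection{Relation with the Original Proof}

Both proofs are elementary rule inductions. They differ in how much has to be
established.

For part~(a), the original proof checks the four validity conditions in twelve
cases, some by analogy. It obtains condition~(1) from SIL rules and the
soundness of SIL. For condition~(4) at the two assignments, it builds IL
derivations by calculating with substitutions and
quantifiers~\cite[Lemmas~A.1 and~A.2]{UTurn}, applies the soundness of IL, and
then applies a lemma on empty assertions~\cite[Lemma~2.4]{UTurn}. Part~(b)
takes a second induction. Counting the two imported soundness theorems, parts
(a) and (b) rest on four inductions over three proof systems. Here they rest on
Lemma~\ref{lem:schemas} and one induction with five cases, in which
condition~(4) needs no argument of its own. For part~(c) we keep the original
strategy, and the same lemma reduces its ten cases to three.

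In fact, the soundness of IL is now a corollary. Let $d:\il{P}{r}{Q}$ with
$Q\neq\emptyset$, the empty case being trivial, and put $A=\UT(d,Q)$.
Theorem~\ref{th:main} gives $Q\subseteq\sem{r}(A)\subseteq\sem{r}(P)$.

\section{Conclusions}\label{sec:conclusions}

Soundness and IL validity of U-Turn are one statement, read once for the
universal relation and once for the program. The proof sees the axioms only
through Lemma~\ref{lem:schemas}(1). Hence Theorem~\ref{th:main} remains true,
with no new case, if one adds any IL axiom $\il{P}{c}{L(P)}$ with
$L\subseteq\sem{c}$, and uses $P\cap L^{-1}(B)$ as the pre in its U-Turn axiom
and in the algorithm. An example is a command \code{error()} that turns the
flag $ok$ into $er$.

\paragraph*{Future Works.}
The heap examples of~\cite{UTurn} also use a frame rule, which lies outside the
proof system for which the theorem is stated, both there and here. It is
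natural to ask whether a third schema can account for it.

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:schemas}]
(1) For \rn{assign} and \rn{nondet}, take $L=\sem{r}$ and
use~\eqref{eq:meaning}. In the other four axioms $Q\subseteq P$, and $r$ can
leave each state of $Q$ unchanged. Take
$L=\{(\sigma,\sigma)\mid\sigma\in Q\}\subseteq\sem{r}$. Then $L(P)=Q$, and
$P\cap L^{-1}(B)=B$ for $B\subseteq Q$.

(2) The inclusions and the form of the conclusion are read off
Fig.~\ref{fig:rules}, using $\sem{s^*;s}\subseteq\sem{s^*}$ for \rn{unroll}.
For \rn{consIL}, the inclusion $\bigcup_iB_i\subseteq Q$ is the side condition.
The other union rules have no side condition, and for them
$\bigcup_iB_i\subseteq\bigcup_iQ_i=Q$ always holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Both choices of $T$ satisfy, for all commands $s$ and $s'$,
\[
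 \sem{s}\subseteq T_s,\qquad
 \sem{s}\subseteq\sem{s'}\implies T_s\subseteq T_{s'},\qquad
 T_s;T_{s'}\subseteq T_{s;s'} .
\]
Keeping $T$ fixed, we prove~\eqref{eq:inv} by induction from the leaves of the
proof to its root.

\proofcase{\rn{empty}}
Both $A$ and $B$ are empty, so~\eqref{eq:inv} holds.

\proofcase{axioms}
By Lemma~\ref{lem:schemas}(1), $B\subseteq Q=L(P)$ and
$A=P\cap L^{-1}(B)\subseteq P\cap\sem{r}^{-1}(B)$. Each $\tau\in B$ has some
$\sigma\in P$ with $(\sigma,\tau)\in L$, and this $\sigma$ belongs to $A$.
Hence $B\subseteq L(A)\subseteq T_r(A)$.

\proofcase{union rules}
The inductive hypothesis gives $B_i\subseteq Q_i$. So by
Lemma~\ref{lem:schemas}(2) we have $A=\bigcup_iA_i$ and
$B=\bigcup_iB_i\subseteq Q$, and for each $i$
\[
 A_i\subseteq P_i\cap\sem{r_i}^{-1}(B_i)\subseteq P\cap\sem{r}^{-1}(B),
 \qquad
 B_i\subseteq T_{r_i}(A_i)\subseteq T_r(A).
\]

\proofcase{\rn{seq}}
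Let $C=B_1=A_2$. The inductive hypotheses give $A\subseteq P_1=P$,
$B\subseteq Q_2=Q$ and
\[
 A\subseteq\sem{r_1}^{-1}(C)
  \subseteq\sem{r_1}^{-1}\bigl(\sem{r_2}^{-1}(B)\bigr)=\sem{r}^{-1}(B),
 \qquad
 B\subseteq T_{r_2}(C)\subseteq T_{r_2}\bigl(T_{r_1}(A)\bigr)\subseteq T_r(A).
\]

\proofcase{\rn{consSIL}}
We have
$A\subseteq A'\subseteq P\cap\sem{r}^{-1}(B')\subseteq P\cap\sem{r}^{-1}(B)$.
Since this rule occurs, $T_r=\top$. The rule requires $A\neq\emptyset$ and
$B\subseteq Q$, so $T_r(A)=\Sigma$ and $B\subseteq Q\cap T_r(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Conditions (1)--(3) of Definition~\ref{def:valid} are contained
in~\eqref{eq:inv}. So is condition~(4), because images and preimages of the
empty set are empty.

(b) Here $T_r=\sem{r}$, so~\eqref{eq:inv} gives $B\subseteq\sem{r}(A)$.

(c) By induction on $d$, we show that $\UT(d,B)$ is defined and that the
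judgment is provable without \rn{consSIL}. Non-emptiness then follows from~(a).

\proofcase{axioms}
Since $B\subseteq Q$, the U-Turn axiom applies, and its pre is $\UT(d,B)$ by
definition.

\proofcase{union rules}
Put $B_i=B\cap Q_i$. Since $B\subseteq Q\subseteq\bigcup_iQ_i$, we have
$\bigcup_iB_i=B$; in particular $B_1=B$ when there is only one premise. If
$B_i\neq\emptyset$, the inductive hypothesis proves
$d_i\vdash\sil{A_i}{r_i}{B_i}$ with $A_i=\UT(d_i,B_i)$. Otherwise \rn{empty}
proves it with $A_i=\emptyset$. By Lemma~\ref{lem:schemas}(2) the rule applies
and yields $d\vdash\sil{\bigcup_iA_i}{r}{B}$, where $\bigcup_iA_i=\UT(d,B)$.

\proofcase{\rn{seq}}
The inductive hypothesis proves $d_2\vdash\sil{C}{r_2}{B}$ with
$C=\UT(d_2,B)$. By~(a), $\emptyset\neq C\subseteq P_2=Q_1$. So the inductive
hypothesis also proves $d_1\vdash\sil{\UT(d_1,C)}{r_1}{C}$. Rule \rn{seq} joins
the two judgments, and $\UT(d_1,C)=\UT(d,B)$.
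\end{proof}

\end{document}
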